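\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathfrak{G}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Finsler and sub-Finsler chattering from a square wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lokutsievskiy and Zelikin found polyhedral Finsler and sub-Finsler structures, on $\R^4$ and on a six-dimensional Carnot group, in which the only shortest path between certain points switches infinitely often. Their proof relies on the solution of the Fuller problem. We give a short proof for the same structures and the same pairs of points that assumes no result of optimal control theory. It consists in integrating a square wave four times, and it yields the solution of the Fuller problem along the way.
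\end{abstract}

\section{Introduction}

A control is said to chatter if it switches infinitely often in a bounded time. Fuller~\cite{Fuller} discovered that this happens when one minimizes $\int x^2\,dt$ under the constraint $|\ddot x|\le1$; the theory that grew from his example is presented in~\cite{ZB}. Lokutsievskiy and Zelikin~\cite[Theorems 2--5]{LZ} showed that the same chattering occurs along unique shortest paths of four polyhedral structures, two of which are left-invariant on a Carnot group. This answers in the negative a question of Le Donne~\cite[\S6.1]{LeDonne}: on a Lie group with a polyhedral sub-Finsler norm, can every two points be joined by a geodesic whose control has a bounded number of constant pieces?

The difficult part of their theorem is the solution of the Fuller problem, which is quoted in~\cite{LZ} from~\cite[Chapter 2]{ZB}. There are two usual routes to it. In the first, one obtains a minimizer by compactness, proves that it reaches the origin in finite time, and applies the Pontryagin maximum principle (see~\cite[\S2.3]{ZLH} for these steps); one must then show that the minimizer is self-similar. In the second, one builds a synthesis on the whole plane and verifies the Hamilton--Jacobi--Bellman equation (see~\cite[Appendix B]{RBSS} and the references there).

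The aim of this paper is a proof that needs neither route. We start from the control, a square wave with jumps at the points $\mu^k$, and integrate it four times. One geometric series shows for which $\mu$ the result vanishes at the jumps. Its sign between the jumps is then automatically the right one, and minimality follows by integration by parts.

We prove:
\begin{itemize}
\item the solution of the Fuller problem for all initial data, including the switching ratio (see \S\ref{sec: fuller});
\item the theorem of Lokutsievskiy and Zelikin for all four structures at once, with their sufficient condition on the endpoints (see \S\ref{sec: examples}).
\end{itemize}
Definitions are collected in \S\ref{sec: def}. In \S\ref{sec: conclusion} we point out how little of the argument is needed for a single chattering geodesic. The local criterion for chattering extremals~\cite[Theorem 6]{LZ} is a separate result and is not treated here.

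The ingredients have the following sources. The four structures, the reduction to the Fuller problem by means of the coordinate $w$, and the joining of two Fuller arcs come from~\cite{LZ}. Lemma~\ref{lm: comparison} is the standard sufficiency argument for convex problems, also used in~\cite[Lemma 1]{LZ}. Looking for switching times in geometric progression is classical~\cite{Fuller,Marchal,ZB}, and identity~\eqref{eq: energy} is the familiar vanishing of the Hamiltonian. The underlying equation $q^{(4)}=-\sign q$ has also been studied for its own sake~\cite{DGP}. Our contribution is the short way in which Lemma~\ref{lm: wave} and Theorem~\ref{thm: fuller} put these together, and a direct description of the group law that replaces the Baker--Campbell--Hausdorff computation of~\cite{LZ}.

\section{Polyhedral norms and shortest paths}
\label{sec: def}

Let $e_1,\ldots,e_n$ be smooth vector fields that form a basis at each point of $M=\R^n$. For a tangent vector $\xi=\sum_i\eta_ie_i$ put
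\begin{equation}
\label{eq: norm}
\|\xi\|=\max(|\eta_1|,|\eta_2|)+|\eta_3|+\ldots+|\eta_n|.
\end{equation}
This is the \emph{Finsler norm} of the frame. The \emph{sub-Finsler norm} of the frame is given by the same formula when $\eta_3=\ldots=\eta_n=0$, and equals $+\infty$ otherwise. In both cases the unit ball is a polyhedron, and $e_1+e_2$ and $e_1-e_2$ are two of its vertices.

An absolutely continuous curve $\gamma$ has length $\int\|\dot\gamma\|\,dt$. Curves of finite length are always parameterized by arc length, and uniqueness of a shortest path is understood in this parameterization.

\section{A direct solution of the Fuller problem}
\label{sec: fuller}

Call a $C^1$ function $x(t)$ \emph{admissible} if $\dot x$ is $1$-Lipschitz. The Fuller problem is
\begin{equation}
\label{eq: fuller}
\frac12\int_0^\infty x^2\,dt\to\min;\qquad x\text{ is admissible},\quad x(0)=x_0,\quad \dot x(0)=y_0.
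\end{equation}
Its infimum is denoted by $J_F(x_0,y_0)$.

\begin{definition}
A function $q\in C^3(\R)$ is a \emph{certificate}\footnote{Up to sign, $q$ is the switching function of the maximum principle. We do not use this.} if $q''$ is admissible and $q\,q^{(4)}=-|q|$ almost everywhere.
\end{definition}

\begin{lemma}
\label{lm: comparison}
Let $q$ be a certificate, $x=q''$, and let $X=x+h$ be admissible on a compact interval $I$. Suppose that at each end of $I$ either $h=h'=0$ or $q=q'=0$. Then
$$
\int_IX^2\,dt\ge\int_Ix^2\,dt+\int_Ih^2\,dt.
$$
\end{lemma}

\begin{proof}
We have $X^2-x^2-h^2=2q''h$. Integrate by parts twice. The boundary term $q'h-qh'$ vanishes, and $|X''|\le1$, so
\[
\int_Iq''h\,dt=\int_Iq\,(X''-q^{(4)})\,dt=\int_I(qX''+|q|)\,dt\ge0.\qedhere
\]
\end{proof}

We now construct one certificate. The polynomial $\mu^4-3\mu^3-4\mu^2-3\mu+1$ decreases from $1$ to $-8$ on $[0,1]$; from now on $\mu\approx0.242$ is its root in this interval. Define a square wave and its fourth primitive:
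$$
U(t)=\begin{cases}(-1)^k,&\mu^{k+1}<t\le\mu^k,\ k\in\Z;\\0,&t\le0;\end{cases}
\qquad\quad
Q(t)=\frac16\int_0^t(t-s)^3\,U(s)\,ds.
$$
Then $Q''$ is admissible, $Q^{(4)}=U$ almost everywhere, and $Q=0$ for $t\le0$. Since $U(\mu t)=-U(t)$,
\begin{equation}
\label{eq: scaling}
Q^{(j)}(\mu t)=-\mu^{4-j}\,Q^{(j)}(t),\qquad j=0,1,2,3.
\end{equation}

\begin{lemma}
\label{lm: wave}
The function $Q$ is a certificate.
\end{lemma}

\begin{proof}
For $j\ge1$, summing a geometric series gives
$$
m_j:=\int_0^1js^{j-1}U(s)\,ds=\sum_{k\ge0}(-1)^k\mu^{jk}(1-\mu^j)=\frac{1-\mu^j}{1+\mu^j}.
$$
Expanding $(1-s)^3$ and passing to a common denominator,\footnote{Here $4m_1+4m_3=\frac{8(1-\mu)(1+\mu^2)}{1+\mu^3}$ and $6m_2+m_4=\frac{7-5\mu^2+5\mu^4-7\mu^6}{(1+\mu^2)(1+\mu^4)}$. The numerator of their difference and the numerator in~\eqref{eq: Q1} both expand to $1-8\mu+21\mu^2-23\mu^3+11\mu^4-11\mu^5+23\mu^6-21\mu^7+8\mu^8-\mu^9$.} we get
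\begin{equation}
\label{eq: Q1}
24\,Q(1)=4m_1-6m_2+4m_3-m_4
=\frac{(1-\mu)^5(\mu^4-3\mu^3-4\mu^2-3\mu+1)}{(1+\mu^2)(1+\mu^3)(1+\mu^4)}=0.
\end{equation}
By~\eqref{eq: scaling}, $Q$ vanishes at every jump of $U$, so the product $UQ$ is continuous. It follows that
\begin{equation}
\label{eq: energy}
UQ=Q'Q'''-\tfrac12(Q'')^2\qquad\text{for }t>0.
\end{equation}
Indeed, both sides are continuous, have derivative $UQ'$ between the jumps, and tend to $0$ as $t\to0$.

If $UQ$ were positive somewhere between two consecutive jumps, it would have a positive maximum strictly between them. At that point $Q'=0$, and~\eqref{eq: energy} gives $UQ\le0$, a contradiction. Hence $UQ\le0$ everywhere. Since $|U|=1$ wherever $Q\ne0$, this means $UQ=-|Q|$.
\end{proof}

Rescaled copies of $Q$ solve the Fuller problem for all initial data.

\begin{theorem}[Fuller]
\label{thm: fuller}
Problem~\eqref{eq: fuller} has a unique solution $x$. It is the second derivative of a certificate that vanishes for $t\ge T$, where $T=T_F(x_0,y_0)$ is finite and $T_F(0,0)=0$. If $(x_0,y_0)\ne(0,0)$, then on $(0,T)$ the control $\ddot x$ alternates between $1$ and $-1$, and it switches exactly at the times $T-\tau\mu^k$, $k=0,1,2,\ldots$, for some $\tau\in(0,T)$.
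\end{theorem}

\begin{proof}
For $\sigma=\pm1$, $\lambda>0$ and $s\ge0$, the function $q(t)=\sigma\lambda^4Q(s-t/\lambda)$ is a certificate that vanishes for $t\ge T:=\lambda s$. If $s>0$, its fourth derivative $\sigma U(s-t/\lambda)$ switches as described. The function $x=q''$ meets the initial conditions when
\begin{equation}
\label{eq: initial}
x_0=\sigma\lambda^2Q''(s),\qquad y_0=-\sigma\lambda Q'''(s).
\end{equation}
In that case, for any competitor $X$, Lemma~\ref{lm: comparison} on $[0,L]$ with $L\to\infty$ gives $\int_0^\infty X^2\ge\int_0^\infty x^2+\int_0^\infty(X-x)^2$. So $x$ is the unique solution.

It remains to solve~\eqref{eq: initial}. For $x_0=y_0=0$ take $s=0$. On $[\mu,1]$ the function $Q'''$ increases from $-\mu m_1$ to $m_1$; let $c$ be its zero there. By~\eqref{eq: scaling}, $Q'''$ is negative on $(\mu c,c)$ and vanishes at both ends. Hence $Q''(c)<Q''(\mu c)=-\mu^2Q''(c)$, that is, $Q''(c)<0<Q''(\mu c)$. Therefore $Q''/(Q''')^2$ takes every real value on $(\mu c,c)$.

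If $y_0\ne0$, put $\sigma=\sign y_0$, choose $s\in(\mu c,c)$ at which this ratio equals $\sigma x_0/y_0^2$, and put $\lambda=|y_0/Q'''(s)|$. If $y_0=0\ne x_0$, put $s=c$, $\sigma=-\sign x_0$ and $\lambda^2=|x_0/Q''(c)|$.
\end{proof}

Next, let $x^0$ and $x^1$ be the solutions with initial data $(x_0,y_0)$ and $(x_1,-y_1)$. For $t_1\ge T_F(x_0,y_0)+T_F(x_1,-y_1)$ put
\begin{equation}
\label{eq: xF}
x_F(t)=x^0(t)+x^1(t_1-t),\qquad t\in[0,t_1].
\end{equation}

\begin{corollary}
\label{cor: finite}
Among admissible functions on $[0,t_1]$ with $(x,\dot x)(0)=(x_0,y_0)$ and $(x,\dot x)(t_1)=(x_1,y_1)$, the function $x_F$ is the unique minimizer of $\frac12\int_0^{t_1}x^2\,dt$. The minimum is $J_F(x_0,y_0)+J_F(x_1,-y_1)$.
\end{corollary}

\begin{proof}
Let $q^0$ and $q^1$ be the certificates from Theorem~\ref{thm: fuller}. Then $q^0(t)=0$ for $t\ge T_F(x_0,y_0)$, while $q^1(t_1-t)=0$ for $t\le T_F(x_0,y_0)$. So $q^0(t)+q^1(t_1-t)$ is a certificate, and its second derivative $x_F$ has the stated boundary values and integral. Apply Lemma~\ref{lm: comparison}.
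\end{proof}

\section{Explicit Finsler and sub-Finsler geodesics with chattering}
\label{sec: examples}

The four structures of~\cite{LZ} are the Finsler and sub-Finsler norms of the following two frames.

\subsection{The manifold and the Carnot group}

On $\R^4=\{(x,y,z,w)\}$ take
$$
e_1=\partial_w+y\,\partial_x+\tfrac12x^2\partial_z,\qquad e_2=\partial_y,\qquad e_3=-\partial_x,\qquad e_4=\partial_z.
$$
On $\G=\R^6=\{(x,y,z,w,a,b)\}$ take\footnote{These are the fields $g_1,\ldots,g_6$ of~\cite{LZ}, where the coordinates are $(w,y,-x,a,b,z)$, in this order.}
\begin{gather*}
e_1=\partial_w+y\,\partial_x+\tfrac12x^2\partial_z+x\,\partial_a+wx\,\partial_b,\qquad e_2=\partial_y,\qquad e_3=-\partial_x,\\
e_4=\partial_a+w\,\partial_b+x\,\partial_z,\qquad e_5=\partial_b+y\,\partial_z,\qquad e_6=\partial_z.
\end{gather*}
The nonzero brackets of the second frame are $[e_1,e_i]=e_{i+1}$ for $i=2,3,4$ and $[e_2,e_5]=[e_4,e_3]=e_6$. So it spans a stratified Lie algebra of rank $2$ and step $5$.

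The left translations of $\G$ are obtained by adding to $x$ an affine function of $w$. Given $P=(x_0,y_0,z_0,w_0,a_0,b_0)$, put $\ell(s)=x_0+y_0s$ and define a triangular diffeomorphism $L_P$, with $L_P(0)=P$, by
\begin{align*}
\tilde w&=w_0+w,&\tilde a&=a_0+a+\textstyle\int_0^w\ell(s)\,ds,\\
\tilde y&=y_0+y,&\tilde b&=b_0+b+w_0a+\textstyle\int_0^w(w_0+s)\,\ell(s)\,ds,\\
\tilde x&=x+\ell(w),&\tilde z&=z_0+z+x_0a+y_0b+\tfrac12\textstyle\int_0^w\ell(s)^2\,ds.
\end{align*}
Applied to $\tilde w,\tilde y,\tilde x,\tilde a,\tilde b,\tilde z$, the field $e_1$ gives $1,0,\tilde y,\tilde x,\tilde w\tilde x,\frac12\tilde x^2$, and $e_2$ gives $0,1,0,0,0,0$. Thus $L_P$ preserves $e_1$, $e_2$, and hence the whole frame. A diffeomorphism of $\R^6$ preserving a frame is determined by the image of one point, so the $L_P$ make up the group of all such diffeomorphisms. Therefore the polynomial law $P*P'=L_P(P')$ makes $\G$ a Carnot group on which both norms are left-invariant.

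\subsection{Shortest paths}

\begin{theorem}[Lokutsievskiy--Zelikin]
\label{thm: main}
Let $M$ be $\R^4$ or $\G$, with the Finsler or the sub-Finsler norm of its frame. Let $P_0,P_1\in M$ be points whose coordinates, indexed by $0$ and $1$, satisfy
$$
t_1:=w_1-w_0\ge T_F(x_0,y_0)+T_F(x_1,-y_1),\qquad z_1-z_0=J_F(x_0,y_0)+J_F(x_1,-y_1).
$$
Define $x_F$ by~\eqref{eq: xF}. If $M=\G$, suppose also that
$$
a_1-a_0=\int_0^{t_1}x_F(t)\,dt,\qquad b_1-b_0=\int_0^{t_1}(w_0+t)\,x_F(t)\,dt.
$$
Then there is exactly one shortest path from $P_0$ to $P_1$, namely the curve $\gamma_F$ given by
$$
\dot\gamma_F=e_1+\ddot x_F\,e_2,\qquad\gamma_F(0)=P_0,\qquad t\in[0,t_1].
$$
\end{theorem}

Here $P_0$, $x_1$, $y_1$ and any sufficiently large $w_1$ can be chosen freely; the hypotheses then determine the other coordinates of $P_1$. If $(x_0,y_0)\ne(0,0)$, then by Theorem~\ref{thm: fuller} the velocity of $\gamma_F$ jumps between the vertices $e_1\pm e_2$ at the times $T_F(x_0,y_0)-\tau\mu^k$, $k\ge0$. So the only shortest path has exactly Fuller's chattering. If $(x_1,y_1)\ne(0,0)$, the same happens, with time reversed, to the right of $t_1-T_F(x_1,-y_1)$.

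\begin{proof}
Consider the equation $\dot\gamma=e_1+u(t)e_2$ with $|u|\le1$. Its solutions have unit speed, and in coordinates it reads
\begin{equation}
\label{eq: system}
\dot w=1,\quad\dot x=y,\quad\dot y=u,\quad\dot z=\tfrac12x^2\qquad(\text{and on }\G:\ \dot a=x,\ \dot b=wx).
\end{equation}
So the $x$-coordinate of $\gamma_F$ is $x_F$. By Corollary~\ref{cor: finite} and the hypotheses, $\gamma_F$ ends at $P_1$. Its length is $t_1$.

Let $\gamma$ be any path from $P_0$ to $P_1$ of length $L\le t_1$, and write $\dot\gamma=\sum_i\eta_ie_i$. Only $e_1$ has a $\partial_w$-component, so
$$
t_1=w_1-w_0=\int_0^L\eta_1\,dt\le\int_0^L\|\dot\gamma\|\,dt=L.
$$
Hence $L=t_1$ and $\eta_1=\|\dot\gamma\|=1$ almost everywhere. By~\eqref{eq: norm}, $|\eta_2|\le1$ and $\eta_i=0$ for $i\ge3$, so $\gamma$ satisfies~\eqref{eq: system} with $u=\eta_2$. Its $x$-coordinate is therefore admissible and has the boundary values of Corollary~\ref{cor: finite}, and $\frac12\int_0^{t_1}x^2\,dt=z_1-z_0$ is the minimum found there. Thus $x=x_F$, $u=\ddot x_F$ almost everywhere, and $\gamma=\gamma_F$.
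\end{proof}

\section{Conclusion}
\label{sec: conclusion}

Theorem~\ref{thm: fuller} and its corollary serve only to reach all the pairs of points considered in~\cite{LZ}. For the existence of a unique shortest path with chattering, and so for Le Donne's question, Lemmas~\ref{lm: comparison} and~\ref{lm: wave} suffice. In any of the four structures, take the curve driven by the square wave itself:
$$
\dot\gamma=e_1+U(t)\,e_2,\qquad\gamma(0)=0,\qquad t\in\R.
$$
Its $x$-coordinate is $Q''$. The proof of Theorem~\ref{thm: main}, with Lemma~\ref{lm: comparison} for $q=Q$ in place of Corollary~\ref{cor: finite}, shows that every compact arc of $\gamma$ is the unique shortest path between its ends. This complete geodesic follows the field $e_1$ for $t\le0$ and leaves it with infinitely many switches, at the times $\mu^k$.

\begin{thebibliography}{9}

\bibitem{DGP} L. D'Ambrosio, M. Gallo, A. Pugliese, ``A note on the Kuramoto--Sivashinsky equation with discontinuity'', Mathematics in Engineering, 3:5 (2021), 1--29.

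\bibitem{Fuller} A.T. Fuller, ``Relay control systems optimized for various performance criteria'', Proceedings of the First IFAC Congress, Moscow, 1960.

\bibitem{LeDonne} E. Le Donne, ``Metric Lie Groups. Carnot--Carath\'eodory spaces from the homogeneous viewpoint'', Graduate Texts in Mathematics 306, Springer, 2025; section numbers refer to arXiv:2410.07291.

\bibitem{LZ} L.V. Lokutsievskiy, M.I. Zelikin, ``Finsler and sub-Finsler geodesics with chattering'', 2025, arXiv:2505.24474.

\bibitem{Marchal} C. Marchal, ``Chattering arcs and chattering controls'', J. Optim. Theory Appl., 11 (1973), 441--468.

\bibitem{RBSS} R. Robin, U. Boscain, M. Sigalotti, D. Sugny, ``Chattering phenomenon in quantum optimal control'', 2022, arXiv:2206.13868.

\bibitem{ZB} M.I. Zelikin, V.F. Borisov, ``Theory of Chattering Control with Applications to Astronautics, Robotics, Economics, and Engineering'', Birkh\"auser, 1994.

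\bibitem{ZLH} M.I. Zelikin, L.V. Lokutsievskiy, R. Hildebrand, ``Typicalness of chaotic fractal behaviour of integral vortexes in Hamiltonian systems with discontinuous right hand side'', 2015, arXiv:1506.02320.

\end{thebibliography}

\end{document}
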